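# Large Deviations of an Impurity in the Partially Asymmetric Simple Exclusion Model on a Ring

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the exclusion model on a ring in which ordinary particles hop with rates $1$ and $q<1$, while one impurity hops with rate $\alpha$ and is overtaken with rate $\beta$. Its stationary state is known, but the fluctuations of the impurity have been computed only for $q=0$, by Bethe Ansatz. Using products of matrix product states as trial eigenvectors, we obtain for every $q<1$ the infinite-volume large deviation function of the two impurity currents. The result is complete in two of the four phases, including the shock phase, and holds on an explicit region in the other two, where it shows a first-order dynamical transition. In the shock phase all cumulants of the displacement converge exponentially fast to those of a biased random walk.

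## 1 Introduction

One-dimensional exclusion models are among the few systems far from equilibrium that allow exact calculations. The Matrix Product Ansatz (MPA) [2] gives their stationary states and, when the rates are integrable, the Bethe Ansatz gives the statistics of their currents.

Jafarpour [1] studied the partially asymmetric model on a ring with one impurity. From finite dimensional representations of the quadratic algebra he found three phases in the region $\alpha+\beta+q<1$, one of them containing a shock. He computed the density profile and the mean speed of the impurity on special surfaces of that region. Two further kinds of results are known:

1) Stationary averages. Mallick [3] solved the case $q=0$. Sasamoto [4] treated $0<q<1$ in the canonical ensemble, without the restriction to special surfaces, and obtained four phases together with their speeds, currents and profiles.

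2) Fluctuations. For $q=0$, Derrida and Evans [5] obtained the generating function of the displacement and its diffusion constant by Bethe Ansatz (see also [6,7]). For $q>0$ the model is not in the list of integrable two-species models of [8], which is conjectured to be complete. The diffusion constants in [9] concern a different, integrable defect. To our knowledge even the diffusion constant of the present model has not been derived for $q>0$.

In this paper we will determine the probability that the impurity sustains atypical currents, for $0\le q<1$ and a fixed number of particles. Theorem 1 gives the limiting large deviation function. Theorem 2 shows that in the shock phase every odd cumulant of the displacement per unit time tends to $\alpha-\beta$, and every even one tends to

$$\Delta=\frac{\alpha(1-q-\alpha)+\beta(1-q-\beta)}{1-q-\alpha-\beta}.\tag{1}$$

No integrability is used. A stationary MPA state with shifted parameters is almost an eigenvector of the deformed Markov matrix. On the configurations where it fails, we control the error by the product of two such states.

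In section 2 we will define the currents and prove a duality. Section 3 contains pointwise estimates for the matrix products, and section 4 turns them into eigenvalue bounds. The exact results are derived in section 5. In the last section we will compare them with earlier work and say what remains open.

## 2 The Model

A ring of $L+1$ sites carries $M$ ordinary particles (1), one impurity (2) and $L-M$ vacancies (0). Adjacent sites are exchanged as follows:

$$10\xrightarrow{1}01,\qquad 01\xrightarrow{q}10,\qquad 20\xrightarrow{\alpha}02,\qquad 12\xrightarrow{\beta}21 .$$

We take $0\le q<1$, any $\alpha,\beta>0$, and $M/L\to\rho\in(0,1)$. Put

$$r=1-q,\qquad a=1-\alpha/r,\qquad b=\beta/r .\tag{2}$$

The four phases are

$$\text{(I) } a,b<\rho,\qquad \text{(II) } a,b>\rho,\qquad \text{(III) } b<\rho<a,\qquad \text{(IV) } a<\rho<b .$$

The region of [1] is $b<a$, and (III) is the shock phase. Charge conjugation combined with reflection exchanges $\alpha\leftrightarrow\beta$ and $\rho\leftrightarrow1-\rho$, and maps (I) to (II).

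Read from the right of the impurity, a configuration is a word $w=\tau_1\dots\tau_L$. A hop of the impurity is the move $0u\to u0$ and an overtaking is the move $u1\to1u$. The chain is irreducible. Let $N_1(t)$ and $N_2(t)$ count these two moves, so that the displacement is $N_1-N_2$. Define

$$\lambda_L(\gamma)=\lim_{t\to\infty}\frac1t\log\mathbb E\,e^{\gamma_1N_1+\gamma_2N_2},\qquad I_L(J)=\sup_{\gamma\in\mathbb R^2}\,[\gamma\cdot J-\lambda_L(\gamma)] .\tag{3}$$

As for any finite irreducible chain, $I_L$ is the large deviation function of $(N_1,N_2)/t$, and the derivatives of $\lambda_L$ at $0$ are the cumulants per unit time. Also, $\lambda_L$ is the largest eigenvalue of the matrix $\mathcal M(z;a,b)$ defined by

$$(\mathcal Mf)(w)=(\mathcal Bf)(w)+rz_1f(0u)\mathbf 1_{w=u0}+rz_2f(u1)\mathbf 1_{w=1u}-r[(1-a)(1-\tau_1)+b\tau_L]f(w).\tag{4}$$

Here $z_1=(1-a)e^{\gamma_1}$, $z_2=be^{\gamma_2}$, and $\mathcal B$ is the master operator of the ordinary hops on the bonds $(i,i+1)$, $1\le i<L$. Note that $\mathcal B1=r(\tau_L-\tau_1)$.

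We allow any real $a,b$ and any $z_1,z_2>0$ in (4). Pairing with the positive left eigenvector gives the Perron–Frobenius bounds:

**(P)** If $f\ge0$, $f\neq0$ and $\mathcal Mf\le\Lambda f$ (or $\ge$), then the largest eigenvalue is $\le\Lambda$ (or $\ge$).

Taking $f=1$ shows that the largest eigenvalue is locally bounded, uniformly in $L$. It is convex in $(\log z_1,\log z_2,a,b)$, so it is also equicontinuous in these variables.

The model has a duality. Transposing (4) reverses every move, and reading the words backwards restores each move with its original weight. Only the diagonal changes. A word contains $\tau_1-\tau_L$ more pairs $10$ than pairs $01$, so the new diagonal is that of $\mathcal B$ plus

$$r[\tau_1-\tau_L-(1-a)(1-\tau_L)-b\tau_1]=-r[(1-b)(1-\tau_1)+a\tau_L]+r(a-b).$$

Hence, for all $L$ and $M$,

$$\mathcal M(z;a,b)\ \text{ and }\ \mathcal M(z;b,a)+r(a-b)\ \text{ have the same spectrum.}\tag{5}$$

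This exchanges phases (III) and (IV). Set $P=\min(a,b)<1$ and $Q=\max(a,b)>0$. By (5), $\lambda_L$ is always the largest eigenvalue of

$$\mathcal N=\mathcal M(z;Q,P)-r(Q-a),$$

and we work with this matrix.

Below, $C$ and $c$ are positive constants independent of $L\ge2$ and $w$, which may change from line to line. They are locally uniform in the parameters.

## 3 The Quadratic Algebra and Its Weights

Represent a particle by $D$ and a vacancy by $E$, with

$$DE-qED=r(D+E).\tag{6}$$

The monomials $E^iD^j$ form a basis of this algebra. For $0\le p<1$ and $0<s<1$ define a linear form by $\langle E^iD^j\rangle_{p,s}=(1-p)^{-i}s^{-j}$, and write $\psi_{p,s}(w)$ for its value on the word $w$. The stationary measure is proportional to $\psi_{a,b}$ [1,4].

Reordering with (6) produces only nonnegative coefficients, so $\psi_{p,s}$ is positive and nondecreasing in $p$. For $p=s$ it equals

$$e_s(w)=s^{-\#1}(1-s)^{-\#0},$$

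where $\#1$ and $\#0$ count the letters of $w$. This is constant on words with given $L$ and $M$.

Let $\operatorname{logit}p=\log\frac p{1-p}$, and define $p^\flat$ by $\frac{p^\flat}{1-p^\flat}=\frac{qp}{1-p}$. Then $\frac1{1-p^\flat}=\frac q{1-p}+r$. By (6), the form $X\mapsto\langle(D-1/p)X\rangle_{p,s}$ is multiplied by $1/(1-p^\flat)$ when $E$ is prefixed to $X$. It is multiplied by $1/s$ when $D$ is appended. Therefore

$$\psi_{p,s}(1u)=\frac1p\,\psi_{p,s}(u)+\Big(\frac1s-\frac1p\Big)\psi_{p^\flat,s}(u).\tag{7}$$

This is the relation behind the bidiagonal representations of [1,16].

We also need the commutator, which represents a second class particle in [15]. With $K=ED-D-E$, (6) gives

$$ED-DE=rK,\qquad DK=K(qD+r),\qquad KE=(qE+r)K,\qquad \langle K\rangle_{p,s}=\frac{p-s}{(1-p)s}.$$

These rules reduce $uKu'$ to a nonnegative combination of terms $E^iKD^j$. Thus $\langle uKu'\rangle_{p,s}=\langle K\rangle_{p,s}\,\chi_p(u,u')$, where $\chi_p$ is nonnegative and nondecreasing in $p$. The same rules and (7) give

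$$\begin{gathered}\chi_p(\emptyset,u')=\psi_{p^\flat,s}(u'),\qquad \chi_p(0u,u')=\frac{\chi_p(u,u')}{1-p},\\ \chi_p(1u,u')=\frac{\chi_p(u,u')}p+\frac{(1-p)(p^\flat-s)}{p(1-p^\flat)s}\,\chi_{p^\flat}(u,u').\end{gathered}\tag{8}$$

From now on a *pair* means $(p,s)$ with $0<s<p<1$. Pairs correspond one-to-one to numbers $0<x<1<y$ through

$$x=\frac sp,\qquad y=\frac{1-s}{1-p},\qquad p=\frac{y-1}{y-x},\qquad p-s=\frac{(1-x)(y-1)}{y-x}.\tag{9}$$

Let $m_k$ be the number of particles among the first $k$ letters of $w$, and set

$$\Psi=\frac{\psi_{p,s}}{e_s},\qquad h(k)=m_k\log x+(k-m_k)\log y,\qquad h^*=\max_{0\le k\le L}h(k),\qquad d(k)=h^*-h(k).$$

Thus $e^{h(k)}$ is the value of $e_p/e_s$ on the first $k$ letters. Let $w^i$ be $w$ with the letters $i$ and $i+1$ exchanged. Finally put $U=\psi_{p,s}(u)/\psi_{p,s}(w)$ if $w=1u$, and $V=\psi_{p,s}(u)/\psi_{p,s}(w)$ if $w=u0$.

**Lemma 1.** There is $\kappa>0$ such that, for every word of length $L$:

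(a) $e^{h^*}\le\Psi(w)\le L^Ce^{h^*}$;

(b) $\Psi(w^i)/\Psi(w)-1$ has the sign of $\tau_i-\tau_{i+1}$, and modulus at most $L^Ce^{-\kappa d(i)}$;

(c) $s\le U\le p$ and $1-p\le V\le1-s$, with $p-U\le L^Ce^{-\kappa d(0)}$ and $1-s-V\le L^Ce^{-\kappa d(L)}$.

*Proof.* For $p'\in[s,p]$ let

$$\theta(p')=\frac{\operatorname{logit}p'-\operatorname{logit}s}{\operatorname{logit}p-\operatorname{logit}s},$$

and let $\theta(p')=0$ for $p'<s$. Both $-\log p'$ and $-\log(1-p')$ are convex in $\operatorname{logit}p'$. Hence $e_{p'}/e_s\le(e_p/e_s)^{\theta(p')}$ for $p'\in[s,p]$. Put

$$\kappa=\min\Big\{1,\ \frac{\log(1/q)}{\operatorname{logit}p-\operatorname{logit}s}\Big\},$$

with $\kappa=1$ if $q=0$. Then $\theta(p'^\flat)\le\max(\theta(p')-\kappa,0)$.

We first claim that for all $p'\le p$ and all words $u$ of length at most $L$,

$$\psi_{p',s}(u)/e_s(u)\le L^Ce^{\theta(p')h^*},\tag{10}$$

where $h$ refers to $u$. For $p'\le s$ this follows from monotonicity. Otherwise, iterating (7) gives

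$$\psi_{p',s}(u)=e_{p'}(u)+\Big(\frac1s-\frac1{p'}\Big)\sum_{k:\,u_k=1}e_{p'}(u_{<k})\,\psi_{p'^\flat,s}(u_{>k}).$$

The first term satisfies (10). Suppose (10) holds for $p'^\flat$. After division by $e_s(u)$, the $k$-th term is at most

$$L^C\exp[\theta(p')h(k)+\theta(p'^\flat)(h^*-h(k))]\le L^Ce^{\theta(p')h^*}.$$

Induction, with at most $1+1/\kappa$ steps, proves (10) and the upper bound in (a). For the lower bound, (7) and monotonicity give

$$\psi_{p,s}(w)\ge e_p(w_{\le k})\,\psi_{p,s}(w_{>k})\ge e_p(w_{\le k})\,e_s(w_{>k})\qquad\text{for every }k.$$

For (c), (7) says that $1/U=1/p+(1/s-1/p)\,\psi_{p^\flat,s}(u)/\psi_{p,s}(u)$. The last ratio lies in $[0,1]$, and is at most $L^Ce^{-\kappa h^*}$ by (10) and (a). Reversing words and exchanging $D\leftrightarrow E$ maps $\psi_{p,s}$ to $\psi_{1-s,1-p}$ and gives the statements on $V$.

For (b), define $p_*$ by $\theta(p_*)=\kappa$, so that $p_*^\flat\le s$. We claim that for $p'\in[p_*,p]$,

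$$\chi_{p'}(u,u')/e_s(uu')\le L^C\exp[\kappa h(i)+(\theta(p')-\kappa)h^*],\tag{11}$$

where $h$ refers to $uu'$ and $i$ is the length of $u$. Iterate (8) along $u$. The term $e_{p'}(u)\psi_{p'^\flat,s}(u')$ satisfies (11) by (10). The other terms are nonpositive if $p'^\flat\le s$, which settles the case $p'=p_*$.

If $p'^\flat>s$, bound $\chi_{p'^\flat}$ by $\chi_{p''}$ with $p''=\max(p'^\flat,p_*)$, and use induction. The exponent of the $k$-th term is at most

$$\theta(p')h(k)+\kappa[h(i)-h(k)]+(\theta(p'')-\kappa)[h^*-h(k)].$$

The coefficient of $h(k)$ is $\theta(p')-\theta(p'')\ge0$, so we may replace $h(k)$ by $h^*$. This proves (11).

Now $\psi_{p,s}(u01u')-\psi_{p,s}(u10u')=r\langle K\rangle_{p,s}\chi_p(u,u')\ge0$. Inserting two letters changes $h(i)$ and $h^*$ by a bounded amount. So (11) with $p'=p$, together with (a), gives (b). ∎

The description of these weights by an optimal shock position goes back to [15]; see [17] for recent results on the open chain.

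## 4 Bounds on the Largest Eigenvalue

### Trial vectors

Take $n=1$ or $2$ pairs $(p_j,s_j)$ and the pointwise product $\Phi=\prod_j\Psi_j$. Write $\Gamma(\sigma)=(-\log(1-\sigma),\log\sigma)$, and associate with the pairs

$$\gamma=\Gamma(a)-\Gamma(P)+\sum_j[\Gamma(s_j)-\Gamma(p_j)],\qquad \Lambda=r\Big[a-P-\sum_j(p_j-s_j)\Big].\tag{12}$$

A difference of values at $a$ and $P$ is read as zero when $a=P$. The first equation is equivalent to $z_1=(1-P)\prod_j y_j^{-1}$ and $z_2=Q\prod_j x_j$.

For one pair, the usual telescoping of (6) [2] gives

$$\frac{\mathcal B\Psi}{r\Psi}=(1-\tau_1)(1-p)-\tau_1U+\tau_Ls-(1-\tau_L)V .$$

Moreover $\Psi(u1)/\Psi(1u)=U/s$ and $\Psi(0u)/\Psi(u0)=V/(1-p)$. For two pairs,

$$\frac{\mathcal B\Phi}{\Phi}=\frac{\mathcal B\Psi_1}{\Psi_1}+\frac{\mathcal B\Psi_2}{\Psi_2}-\mathcal B1+X,\qquad X=\sum_i \text{rate}(w^i\to w)\prod_{j=1,2}\Big(\frac{\Psi_j(w^i)}{\Psi_j(w)}-1\Big).$$

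Lemma 1(b) shows that $X\ge0$. Put $X=0$ for $n=1$. Substituting in (4), we obtain the exact identity

$$\frac{\mathcal N\Phi}{\Phi}=\Lambda+X+r\tau_1R_1+r(1-\tau_L)R_2,\tag{13}$$

where

$$R_1=Q\Big(\prod_j\frac{U_j}{p_j}-1\Big)+\sum_j(p_j-U_j),\qquad R_2=(1-P)\Big(\prod_j\frac{V_j}{1-s_j}-1\Big)+\sum_j(1-s_j-V_j).$$

The particle number enters through the function

$$H(\sigma)=\rho\log\sigma+(1-\rho)\log(1-\sigma),$$

because $h(L)/L\to H(s)-H(p)$. Note that $H$ increases up to $\rho$ and decreases afterwards.

Given two pairs, their *merged pair* $(p,s)$ is defined by $x=x_1x_2$ and $y=y_1y_2$. It has $h=h_1+h_2$ and gives the same $\gamma$. Denote its vector by $\Psi$. Let $\Lambda_\Psi$ and $\Lambda_\Phi$ be the values (12) for the merged pair and for the two pairs.

**Lemma 2.** Suppose that $p_1\le Q$, $s_2\ge P$, $H(s_1)<H(p_1)$ and $H(s_2)>H(p_2)$. Then:

(i) $\lambda_L(\gamma)\le\max(\Lambda_\Psi,\Lambda_\Phi)+Ce^{-cL}$;

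(ii) if $\Lambda_\Phi<\Lambda_\Psi$, then $\lambda_L(\gamma)\ge\Lambda_\Psi-Ce^{-cL}$.

Suppose instead that $s_1<s_2=P$ and $H(s_j)>H(p_j)$ for both $j$. Then:

(iii) $\lambda_L(\gamma)\ge\Lambda_\Phi-Ce^{-cL}$.

*Proof.* Write $\varepsilon$ for a bound of the form $Ce^{-cL}$, and put $\omega(w)=h_1^*+h_2^*-h^*\ge0$. Then

$$d_1(k)+d_2(k)=\omega+d(k),\qquad L^{-C}e^\omega\le\Phi/\Psi\le L^Ce^{\omega}.$$

Under the first hypotheses there is $\delta>0$ such that, for large $L$ and every $w$,

$$d_2(0)\ge h_2(L)\ge4\delta L,\qquad d_1(L)\ge-h_1(L)\ge4\delta L .$$

By Lemma 1(c), $U_2=p_2$ and $V_1=1-s_1$ up to $\varepsilon$. So, for the product $\Phi$,

$$R_1\le(p_1-U_1)\Big(1-\frac Q{p_1}\Big)+\varepsilon\le\varepsilon,\qquad R_2\le(1-s_2-V_2)\Big(1-\frac{1-P}{1-s_2}\Big)+\varepsilon\le\varepsilon .$$

Lemma 1(b) gives $X\le L^Ce^{-\kappa\omega}$. Hence $\mathcal N\Phi\le(\Lambda_\Phi+\varepsilon)\Phi$ wherever $\omega\ge\delta L$.

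For the merged pair, $d(0)$ and $d(L)$ are at least $4\delta L-\omega$. Hence $|\mathcal N\Psi-\Lambda_\Psi\Psi|\le\varepsilon\Psi$ wherever $\omega\le3\delta L$.

Outside these two sets the relative errors are at most $L^C$. Put $\tilde\Phi=e^{-2\delta L}\Phi$. Where $\omega<\delta L$ we have $\tilde\Phi\le\varepsilon\Psi$, and where $\omega>3\delta L$ we have $\Psi\le\varepsilon\tilde\Phi$. Thus, on every configuration,

$$|\mathcal N\Psi-\Lambda_\Psi\Psi|\le\varepsilon(\Psi+\tilde\Phi),\qquad \mathcal N\tilde\Phi\le\Lambda_\Phi\tilde\Phi+\varepsilon(\Psi+\tilde\Phi).\tag{14}$$

Applying (P) to $\Psi+\tilde\Phi$ proves (i).

For (ii) take $g=\Psi-\tilde\Phi$. It is positive at $w=0^{L-M}1^M$, where $\omega=0$. Where $g>0$, (14) gives for large $L$

$$\mathcal Ng\ge(\Lambda_\Psi-4\varepsilon)\Psi-\Lambda_\Phi\tilde\Phi\ge(\Lambda_\Psi-4\varepsilon)g .$$

Since the off-diagonal entries of $\mathcal N$ are nonnegative, the positive part $g_+$ satisfies $\mathcal Ng_+\ge(\Lambda_\Psi-4\varepsilon)g_+$ everywhere. Now use (P).

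In case (iii), $d_j(0)\ge cL$ for both $j$, so $|R_1|\le\varepsilon$. Since $s_2=P$ and $V_2\le1-P<1-s_1$,

$$R_2=(1-s_1-V_1)\Big(1-\frac{V_2}{1-s_1}\Big)\ge0 .$$

As $X\ge0$, (13) and (P) complete the proof. ∎

**Corollary.** Let $(p,s)$ be a pair. Suppose some $\sigma$ satisfies $\max(s,P)<\sigma<\min(p,Q)$ and $H(\sigma)>\max(H(s),H(p))$. Then, locally uniformly in the pair,

$$\lambda_L\big(\Gamma(a)-\Gamma(P)+\Gamma(s)-\Gamma(p)\big)=r(a-P-p+s)+O(e^{-cL}).\tag{15}$$

*Proof.* The pairs $(p_1,s_1)=(\sigma,s)$ and $(p_2,s_2)=(p,\sigma)$ merge to $(p,s)$. They satisfy the first hypotheses of Lemma 2 strictly, and have $\Lambda_\Phi=\Lambda_\Psi$.

Multiply $(x_1,y_1)$ by $e^{t}$ and $(x_2,y_2)$ by $e^{-t}$, which leaves the merged pair unchanged. By (9), multiplying $(x,y)$ by $e^t$ changes $p-s$ at the rate $1-p-s$. So $\sum_j(p_j-s_j)$ changes at the rate

$$(1-\sigma-s)-(1-p-\sigma)=p-s>0 .$$

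For small $t>0$ we therefore have $\Lambda_\Phi<\Lambda_\Psi$, and both (i) and (ii) apply. ∎

### The maximal current

**Lemma 3.** There is $C$ such that, for all $\eta>0$,

$$\limsup_{L\to\infty}\lambda_L\big(\eta\rho,\eta(1-\rho)\big)\le C+\eta r\rho(1-\rho).$$

*Proof.* By equicontinuity we may use $M/L$ in place of $\rho$ in the argument. Conjugate (4) by the diagonal matrix $\exp(\frac\eta L\sum_i i\tau_i)$. This removes the deformation from the impurity moves and gives the ordinary hops the weights $e^{\eta/L}$ and $qe^{-\eta/L}$.

Let $f$ be the positive eigenvector with $\sum f^2=1$, and put $\mu=f^2$. Summing over all $(w,i)$ with $\tau_i\tau_{i+1}=10$, define

$$\mathcal D=\sum(f(w)-f(w^i))^2,\qquad S=\tfrac12\sum(f(w)^2+f(w^i)^2)=\tfrac12\sum_i\mu(\tau_i\ne\tau_{i+1}).$$

Evaluating the quadratic form at $f$ gives

$$\lambda_L\le C+(e^{\eta/L}+qe^{-\eta/L}-1-q)S-\mathcal D/2,$$

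with $C$ independent of $\eta$.

We bound $S$ by a one-block estimate [18]. If $\mu^i(w)=\mu(w^i)$, the Cauchy–Schwarz inequality gives $\sum_i\|\mu-\mu^i\|_1\le C\sqrt{L\mathcal D}$. Cut the sites into blocks of length $\ell$. Any two sites of a block can be brought onto a given bond of that block using each adjacent transposition at most twice. Up to a total error $C\ell\sqrt{L\mathcal D}$, we may thus replace each $\mu(\tau_i\neq\tau_{i+1})$ by its average over all pairs of sites in the block.

In a block with $m$ particles, the fraction of pairs with different letters is $2m(\ell-m)/\ell(\ell-1)$, which is concave in $m$. Hence

$$S\le L[\rho(1-\rho)+C/\ell+o(1)]+C\ell\sqrt{L\mathcal D}.$$

Since $C\eta\ell\sqrt{\mathcal D/L}-\mathcal D/2\le C\eta^2\ell^2/L$, the lemma follows on letting $L\to\infty$ and then $\ell\to\infty$. ∎

## 5 The Infinite System. Exact Results

### The large deviation function

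Let $T$ be the triangle

$$J_1>0,\qquad J_2>0,\qquad \rho J_1+(1-\rho)J_2<r\rho(1-\rho).$$

Its points correspond one-to-one to densities $0<\rho_-<\rho<\rho_+<1$ through

$$J_1=r(1-\rho_+)(1-\rho_-),\qquad J_2=r\rho_+\rho_- .\tag{16}$$

Indeed, $\rho_\pm$ are the roots of $r\sigma(1-\sigma)=\sigma J_1+(1-\sigma)J_2$. Define

$$G(\sigma)=r\sigma+J_1\log(1-\sigma)-J_2\log\sigma,\qquad\text{so that}\qquad G'(\sigma)=r\,\frac{(\sigma-\rho_-)(\rho_+-\sigma)}{\sigma(1-\sigma)} .\tag{17}$$

For $0<\sigma\le\rho$ let $\bar\sigma\ge\rho$ be the solution of $H(\bar\sigma)=H(\sigma)$.

**Theorem 1.** Let $0\le q<1$, $\alpha,\beta>0$ and $M/L\to\rho\in(0,1)$. Outside the closure of $T$, $I_L(J)\to\infty$. For $J\in T$, $I_L(J)\to I(J)$ in the following cases.

*Phase (III), all $J\in T$:*
$$I(J)=G(\rho_+)-G(\rho_-)+G(b)-G(a).\tag{18}$$

*Phase (IV), all $J\in T$:*
$$I(J)=G(\rho_+)-G(\rho_-).\tag{19}$$

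*Phase (II), all $J\in T$ with $\rho_+>P=\min(a,b)$:*
$$I(J)=G(\rho_+)-G(a)+\max_{0<\sigma\le\rho}\big[G(\min(P,\bar\sigma))-G(\sigma)\big].\tag{20}$$

Phase (I) follows from (II) by the exchange $(J_1,\alpha,\rho)\leftrightarrow(J_2,\beta,1-\rho)$. In phases (III) and (IV), $\lambda_L(\gamma)\to\sup_{J\in T}[\gamma\cdot J-I(J)]$ for every $\gamma\in\mathbb R^2$.

*Proof.* We have $I_L=\infty$ if a component of $J$ is negative. Beyond the third side of $T$, Lemma 3 with $\eta\to\infty$ gives $I_L\to\infty$.

Let $\lambda$ be any locally uniform subsequential limit of $\lambda_L$, and let $\lambda^*$ be its Legendre transform. By the same argument, $\lambda^*=\infty$ outside the closure of $T$.

Suppose $\lambda^*$ is finite near $J$. Then $\gamma\cdot J-\lambda(\gamma)\to-\infty$ as $|\gamma|\to\infty$. By concavity, the supremum in (3) is then attained in a fixed disc for all large $L$ in the subsequence, and $I_L(J)\to\lambda^*(J)$. So it suffices to identify $\lambda^*$. We use the following consequence of (12), valid for every $J$:

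$$\gamma\cdot J-\Lambda=G(P)-G(a)+\sum_j[G(p_j)-G(s_j)] .\tag{21}$$

*Phases (III) and (IV).* Here $P<\rho<Q$. The Corollary applies with $\sigma=\rho$ to every pair with $s<\rho<p$. So $\lambda$ is given by (15) on an open set, on which $(p,s)$ are smooth coordinates by (9).

The expression (21) is stationary in $(p,s)$ when $(\rho_+,\rho_-)=(p,s)$. The gradient of $\lambda$ is therefore the point $J$ with these densities, and every $J\in T$ occurs. Thus $\lambda^*(J)$ equals (21) at $(p,s)=(\rho_+,\rho_-)$. This is (18) when $P=b$ and (19) when $P=a$.

A closed convex function is determined by its values in the interior of its domain. Hence $\lambda$ does not depend on the subsequence, and the last assertion follows.

*Phase (II).* Here $\rho<P$. For $P<p<1$ and $0<\sigma\le\rho$, put $\hat\sigma=\min(P,\bar\sigma)$. We claim that

$$\lambda\big(\Gamma(a)-\Gamma(p)+\Gamma(\sigma)-\Gamma(\hat\sigma)\big)=r(a-p+\sigma-\hat\sigma).\tag{22}$$

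If $\bar\sigma>P$, apply the Corollary to the pair $(p,\sigma)$, with the intermediate point slightly above $P$. When $Q=P$, first increase $Q$ slightly and use equicontinuity.

If $\rho<\bar\sigma<P$, take the two pairs $(p_1,\sigma)$ and $(p,P)$, with $p_1$ close to $\bar\sigma$. For $p_1>\bar\sigma$, Lemma 2(iii) gives $\lambda\ge\Lambda_\Phi$. For $p_1<\bar\sigma$, Lemma 2(i) gives $\lambda\le\max(\Lambda_\Phi,\Lambda_\Psi)$.

To compare the two values, choose $J$ in (21) by (16), with $(\rho_+,\rho_-)$ equal to the merged pair. Then $G(\rho_+)-G(\rho_-)$ is the integral of the positive part of $G'$ over $(0,1)$. It is therefore at least the integral of $G'$ over the disjoint intervals $[\sigma,p_1]$ and $[P,p]$. By (21), $\Lambda_\Psi\le\Lambda_\Phi$. Letting $p_1\to\bar\sigma$ from both sides proves (22). The cases $\bar\sigma=P$ and $\sigma=\rho$ follow by continuity.

Taking $p=\rho_+$ in (22) shows that $\lambda^*(J)$ is at least the right side of (20). For equality it is enough that $J$ be a subgradient of $\lambda$ at one of the points (22) with $p=\rho_+$. Fix $p$, and define $\sigma_0<\rho$ by $\bar\sigma_0=P$.

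For $\sigma<\sigma_0$ the gradient has $(\rho_+,\rho_-)=(p,\sigma)$, as before.

For $\sigma_0<\sigma<\rho$ we have $\Gamma(\sigma)-\Gamma(\bar\sigma)=\eta\,(\rho,1-\rho)$, where $\eta=\operatorname{logit}\sigma-\operatorname{logit}\bar\sigma$ has positive derivative. The vector $\Gamma'(p)$ is parallel to $(p,1-p)$, so $(p,\sigma)$ are again smooth coordinates. The gradient is determined by $G'(p)=0$ and $G'(\bar\sigma)/H'(\bar\sigma)=G'(\sigma)/H'(\sigma)$. Using (17) and $H'(\sigma)=(\rho-\sigma)/\sigma(1-\sigma)$, these conditions become

$$\rho_+=p,\qquad(\rho-\rho_-)(p-\rho)=(\rho-\sigma)(\bar\sigma-\rho).\tag{23}$$

As $\sigma$ runs over $(\sigma_0,\rho)$, $\rho_-$ covers $(\rho_c,\rho)$, where $\rho_c$ is its value at $\sigma_0$. Since $p>P$, we have $\rho_c>\sigma_0$.

Finally, $J$ is affine in $\rho_-$ at fixed $\rho_+$. The subdifferential at the point $\sigma=\sigma_0$ is closed and convex, so it contains all $J$ with $\rho_+=p$ and $\sigma_0\le\rho_-\le\rho_c$. This exhausts the values of $\rho_-$. ∎

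The jump of the gradient at $\bar\sigma=P$ is a first-order dynamical transition in phases (I) and (II).

### Cumulants in the shock phase

In phase (III), $\gamma=0$ corresponds to $(p,s)=(a,b)$. Near the origin, (9) and (15) give

$$\lambda(\gamma)=r(a-b)-r\,\frac{(1-x)(y-1)}{y-x},\qquad x=\frac ba\,e^{\gamma_2},\quad y=\frac{1-b}{1-a}\,e^{-\gamma_1}.\tag{24}$$

Setting $\gamma=(\xi,-\xi)$ we get the generating function of the displacement:

$$\lambda(\xi,-\xi)=R_+(e^{\xi}-1)+R_-(e^{-\xi}-1),\qquad R_+=\frac{\alpha(r-\alpha)}{r-\alpha-\beta},\quad R_-=\frac{\beta(r-\beta)}{r-\alpha-\beta}.\tag{25}$$

Convergence of convex functions does not imply convergence of their second derivatives, so the following statement needs a further argument.

**Theorem 2.** In phase (III), each derivative of $\lambda_L$ at $0$ converges to the corresponding derivative of (24), exponentially fast in $L$. In particular, the $k$-th cumulant of the displacement per unit time tends to $R_++(-1)^kR_-$. This equals $\alpha-\beta$ for odd $k$ and (1) for even $k$.

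*Proof.* Let $\pi\propto\psi_{a,b}$ be the stationary measure and $\mathcal L$ the generator on $L^2(\pi)$. We first prove that

$$\operatorname{Var}_\pi f\le L^C\operatorname{Re}\langle f,-\mathcal Lf\rangle_\pi .\tag{26}$$

Let $\nu$ be the probability measure on couples $(w,k)$ proportional to $e^{h(k)}$. By Lemma 1(a), its $w$-marginal is within a factor $L^C$ of $\pi$, and an exchange $w\to w^i$ changes this marginal by a bounded factor. Every such exchange has rate $1$ in one direction. So it suffices to prove

$$\operatorname{Var}_\nu f\le L^C\,\mathbb E_\nu\sum_i|f(w^i)-f(w)|^2 .$$

Call $\mathbf c=(k-m_k,m_k)$ the cell of $(w,k)$. The cells are the lattice points of the rectangle $[0,L-M]\times[0,M]$. Given the cell, the two parts of the word are independent and uniform. For the uniform measure on words of length at most $L$ with a given number of particles, the displayed inequality holds with constant $CL^2$ [19]. It therefore holds for each $\operatorname{Var}(f|\mathbf c)$.

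It remains to bound the variance of $\bar f_{\mathbf c}=\mathbb E(f|\mathbf c)$. If $\mathbf c$ and $\mathbf c'$ are neighbours, the words compatible with both form at least a fraction $1/L$ of those compatible with either one. Hence

$$|\bar f_{\mathbf c}-\bar f_{\mathbf c'}|^2\le2L\,[\operatorname{Var}(f|\mathbf c)+\operatorname{Var}(f|\mathbf c')].$$

The weight of the cell $(k-m,m)$ is proportional to $\binom km\binom{L-k}{M-m}x^my^{k-m}$. By Stirling's formula its logarithm differs by $O(\log L)$ from a concave function on the rectangle, and that function changes by $O(\log L)$ over bounded distances. Join $\mathbf c$ to the most probable cell $\mathbf c_0$ by a lattice path following the straight segment. Every cell on this path has weight at least $L^{-C}\nu(\mathbf c)$. Summing along the path gives

$$\nu(\mathbf c)\,|\bar f_{\mathbf c}-\bar f_{\mathbf c_0}|^2\le L^C\sum_{\mathbf c'}\nu(\mathbf c')\operatorname{Var}(f|\mathbf c').$$

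There are $O(L^2)$ cells, so (26) follows.

Write $g=L^{-C}$ for the gap in (26). The constants and the functions of mean zero are orthogonal invariant subspaces of $\mathcal L$. Thus the resolvent of $\mathcal L$ has norm at most $2/g$ on the circle of radius $g/2$ about $0$, and $0$ is the only eigenvalue inside.

By Lemma 1(c), an impurity move changes $\pi$ by a bounded factor. So a small complex deformation $\gamma$ is a perturbation of norm at most $C|\gamma|$. Analytic perturbation theory now shows that $\lambda_L$ extends to an analytic function, bounded by $1$, on a complex polydisc of radius $R=L^{-C}$.

On this polydisc $F=\lambda_L-\lambda$ is bounded, and by (15) it is $O(e^{-cL})$ at real points. On the real square $[-t,t]^2$, with $t\le R/2$, its Taylor polynomial of degree $n$ is therefore at most $C_n[e^{-cL}+(t/R)^{n+1}]$. By equivalence of norms on polynomials, the coefficients are at most

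$$C_nt^{-n}[e^{-cL}+(t/R)^{n+1}].$$

The choice $t=e^{-cL/(n+1)}$ makes this exponentially small. ∎

### The displacement in the other phases

Consider phase (II) in the region of [1], that is $\rho<b<a$. Near the origin write $\gamma=\Gamma(a)-\Gamma(p)+\eta(\rho,1-\rho)$. For $\eta<0$, (22) and (9) give

$$\lambda=r(a-p)+2r\,\frac{\sinh(\eta\rho/2)\,\sinh(\eta(1-\rho)/2)}{\sinh(\eta/2)} .\tag{27}$$

For $\eta\ge0$ we have $\lambda=r(a-p)+\eta r\rho(1-\rho)$. Indeed, $\partial_\eta\lambda$ is nondecreasing, reaches $r\rho(1-\rho)$ at $\eta=0$, and cannot exceed this value because all subgradients lie in the closure of $T$.

On the line $\gamma=(\xi,-\xi)$ we have $\xi=H(p)-H(a)$ and $\eta=\operatorname{logit}p-\operatorname{logit}a$. Expanding, we find

$$\lambda(\xi,-\xi)=(\alpha-r\rho)\,\xi+\frac12\,\frac{\alpha(r-\alpha)}{r(1-\rho)-\alpha}\,\xi^2+O(|\xi|^3).\tag{28}$$

Phase (I) follows by symmetry.

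In phase (IV) the speed is $v=J_1-J_2=r(1-\rho_+-\rho_-)$. At fixed $v$, (19) increases with $\rho_+-\rho_-$, by (17). Its infimum is thus reached when one of $\rho_\pm$ equals $\rho$. Near $v_0=r(1-2\rho)$ the limiting large deviation function of the speed is therefore cubic, and asymptotic to

$$\frac{|v-v_0|^3}{6r^2\rho(1-\rho)} .$$

## 6 Comparison and Concluding Remarks

The first derivatives of our generating functions give the speeds of [1,4]. For $q=0$, (1) and the curvature in (28) reduce to the diffusion constants of Derrida and Evans [5]. They noted that the former agrees with the shock diffusion constant of Ferrari and Fontes [20]. Theorem 2 extends their value to all $q<1$ and to all orders. We are not aware of the limits (18)–(20) having been obtained even for $q=0$. At $q=0$ the duality (5) is consistent with the symmetric way in which $\alpha$ and $1-\beta$ enter the Bethe equations of [5].

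The formulas have a natural interpretation, which was not used in the proofs. The quantity $G(\rho_+)-G(\rho_-)$ is the Jensen–Varadhan cost [10,11] of an antishock between the densities $\rho_+$ and $\rho_-$. In phase (IV) the impurity adds nothing to this cost. In phase (III) it carries the antishock, which changes the cost by the affine function $G(b)-G(a)$ of the currents. The last term in (27) is $r$ times the generating function that Derrida and Appert [12] found for the totally asymmetric ring without an impurity. The transition in (20) then separates a freely travelling antishock from one bound to the impurity. Exact microscopic antishock measures in related settings were constructed in [13,14].

Some cases remain open.

- In phase (II) we have not obtained $I(J)$ for $\rho_+\le\min(a,b)$, and likewise for the symmetric region of phase (I). For $\alpha+\beta+q<1$ this region stays away from the typical currents. For $\alpha+\beta+q\ge1$ the typical currents lie on its edge.
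- In (28) the limit $L\to\infty$ is taken before differentiating. Convergence of the finite-ring diffusion constant is proved only in the shock phase.
- The growth of the diffusion constant like $\sqrt L$ in phase (IV), known for $q=0$ [5], is not derived here for $q>0$.
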